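\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.2cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\nb}{\mathbf{n}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\vt}{\vartheta}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
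\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Universal Dynamics and Strange Attractors\\ in Supersonic Flow-Plate Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We study the long-time behavior of a clamped von Karman plate coupled to a three-dimensional supersonic potential flow. The plate dynamics are known to have a finite-dimensional attractor, and computations have long indicated that the motion on it can be chaotic. We prove that this model contains all finite-dimensional dynamics, up to an arbitrarily small error. Fix any smooth panel shape, any Mach number $U>1$ and any structural damping $k\ge0$. Given a smooth vector field on $\R^d$, there is an open set of stationary in-plane loads for which the plate has an exponentially attracting, locally invariant manifold whose dynamics are, after rescaling time, as close as we please to those of the given field. In particular every hyperbolic strange attractor occurs, and it attracts the plate for an open set of finite energy data of the full system.
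\par
The proof rests on two constructions: (1) a load which divides the panel into buckling cells joined by a taut membrane, and (2) an explicit positive potential for the steady supersonic pressure, by means of which the non-symmetric interaction of the cells can be prescribed. All remaining modes are damped by the flow itself. No piston theory, modal truncation or time-dependent forcing is used.
\smallskip\par\noindent
{\bf Key terms:} flow-structure interaction, von Karman plate, supersonic flow, panel flutter, invariant manifolds, strange attractors.
\smallskip\par\noindent
{\bf MSC 2020:} 74F10, 74H65, 37L10, 37D45, 76J20
\end{abstract}

\section{Introduction}
\subsection{Physical Motivation}
A thin panel exposed to a supersonic stream can draw energy from the gas and oscillate indefinitely. This is panel flutter, a classical subject of aeroelasticity \cite{bolotin,dowellbook}. Linear theory locates the onset of the instability. What happens afterwards is decided by the elastic nonlinearity and by the in-plane stress, mechanical or thermal, which the panel carries. Dowell \cite{dowellchaos} found numerically that a prestressed panel in a steady stream can move chaotically, and high-dimensional chaos was reported in \cite{RVD}.

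The mathematical theory of the standard PDE model has shown that finite energy solutions exist \cite{supersonic} and that the plate approaches a compact set of finite dimension \cite{delay}. It leaves open what the motion on this set can be. The goal of this paper is to answer that question: {\it at every supersonic speed, and for every shape of the panel, any robust finite-dimensional dynamics occur for a suitable prestress}.

\subsection{Notation}
Points of $\R^2$ or of $\R^3_+=\{z>0\}$ are written $\xb$, and $(r,\vt)$ are polar coordinates in $\R^2$. The symbol $\|\cdot\|$ is an $L_2$ norm unless the context indicates otherwise. The pairing $\lb f,g\rb=\int fg$ on planar domains is {\it bilinear}, and a star denotes the transpose. Functions in $H^2_0(\cO)$ are extended by zero. We give $H_0^2(\cO)$ the norm $\|\Delta\cdot\|$ and $H^{-2}(\cO)$ the dual norm. The trace on $\{z=0\}$ is $\gamma[\cdot]$, and $\bB_\rho$ is the closed ball of radius $\rho$ about the origin of $\R^d$. A quantity is $O(T^{-\infty})$ if it decays faster than every power of $T$; for functions this refers to the $L_2$ norm. Finally, $J_n$ and $K_n$ are the usual Bessel functions.

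\subsection{PDE Description of the Model}
The panel is a bounded domain $\Om\subset\R^2=\pd\R^3_+$ with smooth boundary, and the rest of the plane is rigid. The gas moves parallel to the $x$-axis with speed $U$, the speed of sound being $1$. The displacement $u$ and the flow potential $\phi$ satisfy
\begin{equation}\label{flowplate}
\begin{cases}
u_{tt}+ku_t+\Delta^2u-[u,v(u)+F_0]=(\pd_t+U\pd_x)\gamma[\phi]&\text{in }\Om,\\
u=\pd_\nu u=0&\text{on }\pd\Om,\\
(\pd_t+U\pd_x)^2\phi=\Delta\phi&\text{in }\R^3_+,\\
\pd_z\phi=[(\pd_t+U\pd_x)u]\cdot\mathbf 1_\Om&\text{on }\{z=0\}.
\end{cases}
\end{equation}
Here $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$, and the Airy function $v(u)\in H^2_0(\Om)$ solves $\Delta^2v(u)=-[u,u]$. The {\it in-plane load} $F_0\in H^4(\Om)$ does not depend on time, and $k\ge0$ measures structural damping. With $k=0$ this is exactly the von Karman model of \cite{supersonic}. We write $f_3(u)=-[u,v(u)]$.

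\subsubsection{Parameters and New Challenges}
Throughout the paper {\it $\Om$, $U>1$ and $k\ge0$ are arbitrary and fixed}. Only $F_0$ is at our disposal, and this causes three difficulties. First, $F_0$ enters through a symmetric operator and $f_3$ is a gradient. All recurrent motion must therefore come from the aerodynamic pressure, which we cannot alter. Second, the stress generated by $F_0$ is divergence free, so it cannot be prescribed pointwise as a potential could. Third, the motion is observable only if infinitely many other modes decay. When $k=0$ this decay has to be supplied by the same flow that drives the instability.

\subsection{State Spaces and the Reduced Dynamics}\label{known}
The finite energy space for $(\phi,\phi_t;u,u_t)$ is
\[
Y=H^1(\R^3_+)\times L_2(\R^3_+)\times H_0^2(\Om)\times L_2(\Om).
\]
Put $t^*=\operatorname{diam}\Om/(U-1)$, $b_\theta=(U+\sin\theta,\cos\theta)$, $M_\theta=\sin\theta\,\pd_x+\cos\theta\,\pd_y$, and
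\[
\cK(s)w=\frac1{2\pi}\int_0^{2\pi}(M_\theta^2w)(\cdot-sb_\theta)\,d\theta .
\]
We use the following known facts.
\begin{enumerate}
\item[(K1)] The map $f_3:H_0^2(\Om)\to L_2(\Om)$ is a continuous cubic polynomial. This is the sharp regularity of the Airy function \cite[Section 1.4]{springer}.
\item[(K2)] For data in $Y$, problem \eqref{flowplate} has a unique weak solution. It lies in $C([0,\infty);Y)$, depends continuously on the data, and is the mild solution associated with the $C_0$-semigroup which the linear problem generates on $Y$ (\cite[Theorems 1.1 and 1.2]{supersonic}, \cite[Theorem 2.1]{delay}).
\item[(K3)] Let $u\in C([t_0,\infty);H_0^2(\Om))\cap C^1([t_0,\infty);L_2(\Om))$. Let $\phi$ be a finite energy solution of the last two equations in \eqref{flowplate} with zero Cauchy data at $t_0$. Then on $\Om$, for $t>t_0+t^*$,
\[
(\pd_t+U\pd_x)\gamma[\phi]=-u_t-Uu_x-\int_0^{t^*}\cK(s)u(t-s)\,ds .
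\]
See \cite[Section 6.6]{springer} and \cite{delay}. The identity comes from Kirchhoff's formula
$\gamma[\phi]=-\frac1{2\pi}\int_0^{t^*}\!\int_0^{2\pi}(u_t+Uu_x)(\xb-sb_\theta,t-s)\,d\theta\,ds$, in which $\pd_t+U\pd_x$ acts as $-\frac d{ds}-M_\theta$.
\item[(K4)] The delay equation
\begin{equation}\label{reduced}
u_{tt}+(k+1)u_t+\Delta^2u-[F_0,u]+f_3(u)+Uu_x+\int_0^{t^*}\cK(s)u(t-s)\,ds=0
\end{equation}
has unique weak solutions. They define a continuous semigroup $S_t$ on
\[
\bH=H_0^2(\Om)\times L_2(\Om)\times L_2(-t^*,0;H_0^2(\Om)),
\]
acting on the {\it plate state} $\yb(t)=(u(t),u_t(t),u(t+\cdot))$. If the flow data have compact support, the plate component of \eqref{flowplate} solves \eqref{reduced} exactly for all large $t$ \cite[Section 2]{delay}.
\end{enumerate}

\subsection{Definition of Realization}
Let $X$ be a complete $C^m$ vector field on $\R^d$, $m\ge1$, with flow $X^t$. We say that a semiflow $S_t$ on a Hilbert space {\bf realizes $X$ on $\bB_\rho$} if there are a $C^m$ embedding $\iota$ of $\R^d$ into that space and constants $c,C,\alpha,\sigma_0>0$ with the following property. Whenever $q\in\bB_\rho$ and $\sigma=\|\yb-\iota(q)\|\le\sigma_0$, there is $q'$ with $|q'-q|\le C\sigma$ such that
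\begin{equation}\label{track}
\|S_t\yb-\iota(X^{ct}q')\|\le C\sigma e^{-\alpha t}\qquad\text{for $t\ge0$, as long as $X^{ct}q'$ remains in $\bB_\rho$.}
\end{equation}
The case $\sigma=0$ says that $\iota(\bB_\rho)$ is locally invariant and carries the flow of $cX$. The general case says that it attracts exponentially, with asymptotic phase.

We say that {\bf the load $F_0$ realizes $X$ on $\bB_\rho$} if the semigroup of \eqref{reduced} does so and the first component of $\iota$ is itself an embedding into $H_0^2(\Om)$. The dynamics can then be read from the displacement alone.

\subsection{Description of Past Results}
Well-posedness of \eqref{flowplate} for $U>1$ is due to Chueshov, Lasiecka and Webster \cite{supersonic}. Earlier results, which require rotational inertia, are described in \cite{springer}. The same authors proved in \cite{delay} that $S_t$ has a compact global attractor of finite fractal dimension, even when $k=0$. They pointed out there that the dynamics on the attractor, expected to be possibly chaotic in the supersonic case, remained to be studied. Exponential attractors and determining functionals were obtained for the Berger plate in \cite{webster}; see also the surveys \cite{conjectures,survey}. These results bound the complexity of the motion from above.

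The subsonic picture is simple by comparison. For $0\le U<1$, $k>0$ and every $F_0\in H^4(\Om)$, each finite energy solution with localized flow data converges to the set of equilibria, the flow converging locally in space \cite{BLW}.

For simplified models, Holmes \cite{holmes} and Holmes and Marsden \cite{HM78} analyzed the bifurcations to divergence and flutter of a one-dimensional panel with piston-theoretic pressure. In \cite{HM81} they found horseshoes for a beam under time-periodic forcing. To our knowledge, the published evidence for chaos in supersonic panel flutter is numerical or experimental, and no chaotic solution of \eqref{flowplate} has been shown to exist.

Our general scheme is taken from the theory of parabolic equations. The realization of vector fields on center manifolds, and the role played in it by linear independence of products of kernel functions, are due to Pol\'a\v cik \cite{polacik1,polacik2}. Prizzi and Rybakowski \cite{PR} used large potentials to carry such constructions to arbitrary domains. Vakulenko \cite{vak1,vak2} obtained attracting manifolds and used slow-fast reductions to pass from special polynomial systems to general ones; Section \ref{sec:univ} adapts that idea. Carrying a multiple eigenvalue through a singular limit by transversality goes back to Colin de Verdi\`ere \cite{CdV}. The main new step here is the construction of the required linear operator from a prestress and the fixed supersonic pressure (Proposition \ref{pr:critical}).

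\subsection{Statement of Main Results}
Recall that $\Om$, $U>1$ and $k\ge0$ are arbitrary.

\begin{theorem}[{\bf Universality}]\label{th:univ}
Let $X$ be a $C^\infty$ vector field on $\R^d$, and let $m\ge1$ and $\rho,\ep>0$. There is a nonempty open set of loads $F_0\in H^4(\Om)$, each of which realizes on $\bB_\rho$ a $C^m$ vector field $\widetilde X$ with $\|\widetilde X-X\|_{C^m(\bB_\rho)}<\ep$.
\end{theorem}

The next result transfers these dynamics to the coupled system. Its second part does not require localized flow data.

\begin{theorem}[{\bf Full Flow-Plate Dynamics}]\label{th:full}
Let $F_0$ realize $\widetilde X$ on $\bB_\rho$. Let $\Lambda$ be a compact, invariant, asymptotically stable set of $\widetilde X$ in the interior of $\bB_\rho$, and let $q\in\Lambda$.
\begin{enumerate}
\item There is $y^\circ\in Y$, with compactly supported flow components, such that the solution of \eqref{flowplate} with data $y^\circ$ has plate state $\iota(\widetilde X^{ct}q)$ for all $t\ge t^*$.
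\item For all data in a neighborhood of $y^\circ$ in $Y$ we have $\dist_{\bH}(\yb(t),\iota(\Lambda))\to0$ as $t\to\infty$.
\item If such data have compactly supported flow components, then $\yb(t)$ is exponentially asymptotic to a single trajectory on $\iota(\bB_\rho)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\bf Chaotic Flutter}]\label{co:chaos}
Let $\Lambda_0$ be a finite union of hyperbolic attractors of a smooth vector field on $\R^d$. For a nonempty open set of loads in $H^4(\Om)$, the semigroup $S_t$ has an asymptotically stable compact invariant set on which it is orbit equivalent to the flow on $\Lambda_0$. Each of the corresponding attractors attracts the plate state for a nonempty open set of data in $Y$. In particular, each of the following occurs for an open set of loads:
\begin{enumerate}
\item at least any prescribed number of coexisting stable limit cycles;
\item a hyperbolic strange attractor with positive topological entropy;
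\item such an attractor with dimension above any prescribed bound.
\end{enumerate}
\end{corollary}

\begin{remark}
The threshold $U=1$ is sharp: by \cite{BLW}, items 1--3 of the corollary fail for every $0\le U<1$, every $k>0$ and every load.
\end{remark}

\begin{remark}
The loads we construct are large and finely adjusted, and the resulting oscillations are small and slow. We make no claim about the uniform compression used in \cite{dowellchaos}. Our manifolds attract a neighborhood, so the sets $\iota(\Lambda)$ lie in the global attractor of \cite{delay} but do not exhaust it.
\end{remark}

\subsection{Proof Strategy}
\begin{enumerate}
\item We place $N$ discs (``cells'') on a line perpendicular to the stream, outside each other's Mach cones. Each cell is compressed to its first buckling load and the surrounding plate is put under a large tension $T$. This gives $N$ almost neutral modes.
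\item The pressure wave shed by one cell deflects the taut region, which acts on all the other cells. We compute this non-symmetric interaction as $T\to\infty$. Unique continuation and the positivity of an explicit aerodynamic potential show that all $N^2$ interaction coefficients can be adjusted independently by loads inside the cells.
\item We shrink the array and insert it into $\Om$. The aerodynamic damping of a radial mode equals $1$ for every $U>1$, and this leads to stability of the rest of the spectrum.
\item On the center manifold we obtain $\dot a_i=\sum_jA_{ij}a_j-a_i^3$ with an arbitrary matrix $A$. Slow-fast reductions then produce all polynomial vector fields.
\item Finally we reconstruct the flow, and treat incoming waves as a decaying perturbation of \eqref{reduced}.
\end{enumerate}

\section{Abstract Setup}
\subsection{Operators and Spaces}
Let $\cO\subset\R^2$ be a bounded smooth domain. For smooth $F$ and $w,z\in H_0^2(\cO)$,
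\begin{equation}\label{bracket}
\lb[F,w],z\rb=\int F[w,z]=-\int(\operatorname{cof}D^2F)\nabla w\cdot\nabla z .
\end{equation}
The middle expression makes sense for $F\in L_\infty(\cO)$. We define the symmetric operator $L_F:H_0^2(\cO)\to H^{-2}(\cO)$ by
\[
\lb L_Fw,z\rb=\lb\Delta w,\Delta z\rb-\int F[w,z],\qquad\text{so that}\quad\|L_F-L_{F'}\|\le C\|F-F'\|_{L_\infty}.
\]
By \eqref{bracket} we also have, with $C$ independent of $\cO$,
\begin{equation}\label{cubic}
\|[w,z]\|_{H^{-2}(\cO)}\le C\|\nabla w\|_{L_4}\|\nabla z\|_{L_4},\qquad
\lb f_3(w),z\rb=\big([w,w],[w,z]\big)_{H^{-2}(\cO)} .
\end{equation}
The following elementary fact will be used twice.

\begin{lemma}\label{le:penalty}
Let $\mathfrak b(w)=\|\Delta w\|^2+\mathfrak c(w)$, where $\mathfrak c$ is a weakly sequentially continuous quadratic form on $H_0^2(\cO)$. Let $\mathfrak n\ge0$ be a bounded quadratic form such that $\mathfrak b>0$ on $\ker\mathfrak n\setminus\{0\}$. Then $\mathfrak b+T_0\mathfrak n\ge c\|\Delta\cdot\|^2$ for some $T_0,c>0$.
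\end{lemma}
\begin{proof}
Otherwise there are $w_j\rightharpoonup w$ with $\|\Delta w_j\|=1$ and $\mathfrak b(w_j)+j\mathfrak n(w_j)\le1/j$. Then $\mathfrak n(w)=0$ and $\mathfrak c(w)\le-1$. Hence $w\ne0$ and $\mathfrak b(w)\le0$, a contradiction.
\end{proof}

\subsection{The Aerodynamic Operator}
Substituting $u=e^{\la t}w$ in the linear part of \eqref{reduced}, with load $F$, gives $P_F(\la)w=0$, where
\[
P_F(\la)=\la^2+k\la+L_F+Q(\la),\qquad Q(\la)w=\la w+Uw_x+\int_0^\infty e^{-\la s}\cK(s)w\,ds .
\]
Since $|b_\theta|\ge U-1$, for $w\in H_0^2(\cO)$ only $s\le\operatorname{diam}\cO/(U-1)$ contributes on $\cO$. Thus $Q(\la)$ and $Q(\la)^*$ are entire functions with values in $\mathscr L(H_0^2(\cO),L_2(\cO))$ and in $\mathscr L(H_0^1(\cO),H^{-1}(\cO))$. In both norms $Q(\la)-\la$ is bounded on $\re\la\ge0$. We also record the scaling law
\begin{equation}\label{scaling}
Q(\la)[w(\cdot/\eta)]=\eta^{-1}[Q(\eta\la)w](\cdot/\eta).
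\end{equation}
Let $\beta=\sqrt{U^2-1}$ and let $\cC=\{x\ge\beta|y|\}$ be the Mach cone. Since $b_\theta\in\cC$,
\begin{equation}\label{support}
\supp Q(\la)w\subset\supp w+\cC,\qquad\supp Q(\la)^*w\subset\supp w-\cC .
\end{equation}

\begin{lemma}[{\bf Two Supersonic Identities}]\label{le:aero}
Let $w\in H^2(\R^2)$ be real with compact support.
\begin{enumerate}
\item If $w$ is radial, then $\lb Q'(0)w,w\rb=\|w\|^2$.
\item Let $V$ be convolution with the nonnegative, locally integrable kernel
\[
\frac{U^2}{\pi}\,\frac{y^2}{x^2+y^2}\,\frac{\mathbf 1_\cC}{\sqrt{x^2-\beta^2y^2}} .
\]
Then $Q(0)w=\Delta Vw$ and $Q(0)^*w=\Delta V^*w$ outside $\supp w$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The autocorrelation $a(|\xb|)=\lb w(\cdot-\xb),w\rb$ is $C^2$ with compact support. Let $\alpha_\theta$ be the angle between $b_\theta$ and $(\sin\theta,\cos\theta)$. With $r=s|b_\theta|$,
\[
\lb(M_\theta^2w)(\cdot-sb_\theta),w\rb=a''(r)\cos^2\alpha_\theta+r^{-1}a'(r)\sin^2\alpha_\theta .
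\]
Integration against $s\,ds$ gives $a(0)|b_\theta|^{-2}\cos2\alpha_\theta=a(0)\re\big(\zeta/(U+\zeta)\big)^2$, where $\zeta=\sin\theta+i\cos\theta$. Because $U>1$, the function $\zeta^2/(U+\zeta)^2$ is holomorphic on the closed unit disc and vanishes at $0$. Its mean over $\theta$ is therefore zero. Since $Q'(0)=1-\int_0^\infty s\cK(s)\,ds$, the claim follows.

2. We have $M_\theta^2=U^2\pd_x^2+(M_\theta-U\pd_x)\,b_\theta\cdot\nabla$ and $\int_0^\infty(b_\theta\cdot\nabla w)(\cdot-sb_\theta)\,ds=w$. Hence $Q(0)w=U^2\pd_x^2E*w$, where $E$ is the image of $(2\pi)^{-1}ds\,d\theta$ under $(s,\theta)\mapsto sb_\theta$. This map covers the interior of $\cC$ twice, with Jacobian $s|1+U\sin\theta|=\sqrt{x^2-\beta^2y^2}$. So $E=\pi^{-1}(x^2-\beta^2y^2)^{-1/2}\mathbf 1_\cC$.

Write $E=g(\vt)/r$ with $g\in L_1$, and put $p=g\sin\vt$. In the sense of distributions on $\R^2\setminus\{0\}$ we have $\pd_xE=-p'/r^2$ and
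\[
\pd_x^2E=\frac{p''\sin\vt+2p'\cos\vt}{r^3}=\frac{(p\sin\vt)''+p\sin\vt}{r^3}=\Delta(E\sin^2\vt).
\]
The kernel of $V$ is $U^2E\sin^2\vt$. Thus $Q(0)-\Delta V$ is convolution with a distribution supported at the origin, and so is its transpose.
\end{proof}

\begin{lemma}[{\bf High Frequencies}]\label{le:high}
Suppose $\lb L_Fw,\bar w\rb\ge c_0\|\Delta w\|^2-C_0\|w\|^2$ on $H_0^2(\Om)$, with $c_0>0$. There are $\la_0$ and $C$, depending on $F$ only through $c_0$ and $C_0$, such that
\[
\|\Delta w\|+|\la|\|w\|\le C\|P_F(\la)w\|\qquad\text{for }\re\la\ge0,\ |\la|\ge\la_0 .
\]
\end{lemma}
\begin{proof}
Let $f=P_F(\la)w$ and let $E$ denote the left side. The function $s\mapsto\lb\cK(s)w,\bar w\rb$ vanishes at $t^*$. Moving one $M_\theta$ onto $\bar w$, we see that its derivative is at most $C\|\Delta w\|\|\nabla w\|$. We integrate by parts in $s$ and use $\|\nabla w\|\le E|\la|^{-1/2}$ to get
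\[
|\lb(Q(\la)-\la)w,\bar w\rb|\le C\|\nabla w\|\big(\|w\|+|\la|^{-1}\|\Delta w\|\big)\le CE^2|\la|^{-3/2}.
\]
Consequently
\begin{equation}\label{hf}
\big|(\la^2+(k+1)\la)\|w\|^2+\lb L_Fw,\bar w\rb\big|\le\|f\|\|w\|+CE^2|\la|^{-3/2}.
\end{equation}
After division by $\la$, the expression inside the modulus has real part
\[
(k+1)\|w\|^2+\re\la\,\big(\|w\|^2+|\la|^{-2}\lb L_Fw,\bar w\rb\big)\ge\|w\|^2\qquad\text{if }|\la|^2\ge C_0 .
\]
So $|\la|^2\|w\|^2\le\|f\|E+CE^2|\la|^{-1/2}$. By \eqref{hf}, $\|\Delta w\|^2$ obeys the same bound up to a constant. The last term is absorbed when $|\la|$ is large.
\end{proof}

\subsection{Slow Manifolds}
We need the center manifold theorem (cf.\ \cite{chowlu}) in the following form. A proof is included in the Appendix.

\begin{lemma}[{\bf Reduction}]\label{le:slow}
Let $\bA$ generate an exponentially stable $C_0$-semigroup on a Hilbert space $\mathcal Z$. Let $m\ge1$, $\rho,\ep,M>0$, and $\mathcal W=\{(q,z)\in\R^d\times\mathcal Z:|q|\le\rho+2,\ \|z\|\le2\}$. There is $\delta_0>0$ with the following property. Suppose a semiflow is given in $\mathcal W$ by the mild solutions of
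\[
\dot q=cX(q,z),\qquad\dot z=\bA z+g(q,z),
\]
where $0<c\le\delta_0$, $\|X\|_{C^{m+1}(\mathcal W)}\le M$ and $\|g\|_{C^{m+1}(\mathcal W)}\le\delta_0$. Then it realizes on $\bB_\rho$ a field $\widetilde X$ with $\|\widetilde X-X(\cdot,0)\|_{C^m(\bB_\rho)}<\ep$. The embedding is $\iota(q)=(q,h(q))$ with $\|h\|_{C^m(\R^d)}<\ep$.
\end{lemma}

\section{Proof of Main Results}
The core of the argument is the following assertion, proved in Sections \ref{sec:cell}--\ref{sec:insert}.

\begin{proposition}[{\bf Critical Load}]\label{pr:critical}
For every $N\ge1$ and $\ep>0$ there is $F\in C^\infty(\overline\Om)$ such that $P=P_F$, acting on $H_0^2(\Om)$, has the following properties.
\begin{enumerate}
\item[(P1)] $P(\la)$ is injective when $\re\la\ge0$ and $\la\ne0$.
\item[(P2)] $\ker P(0)$ and $\ker P(0)^*$ have real bases $\vp_1,\dots,\vp_N$ and $\psi_1,\dots,\psi_N$ with $\lb P'(0)\vp_j,\psi_i\rb=\delta_{ij}$.
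\item[(P3)] The $N^2$ functions $[\vp_j,\psi_i]$ are linearly independent.
\item[(P4)] All coefficients of the cubic forms $a\mapsto\lb f_3(\sum_ja_j\vp_j),\psi_i\rb-a_i^3$ have modulus less than $\ep$.
\end{enumerate}
\end{proposition}

\subsection{A Single Buckling Cell}\label{sec:cell}
Let $B$ be the unit disc, $\Sigma=\pd B$, and $2B$ the concentric disc of radius $2$. Let $\ka\in(3,4)$ be the first positive zero of $J_1$, and set
\[
e=c_e\big(J_0(\ka r)-J_0(\ka)\big)\mathbf 1_B,\qquad c_e>0,\quad\|e\|=1 .
\]
Then $e\in H_0^2(B)$, and $e>0$ in $B$. The clamped buckling eigenvalues of $B$ in the $n$th angular Fourier mode are the squares of the positive zeros of $J_{|n|+1}$. Hence
\begin{equation}\label{buckle}
\|\Delta w\|^2\ge\ka^2\|\nabla w\|^2\ \text{ on }H_0^2(B),\quad\text{with equality only for multiples of }e .
\end{equation}
For large $T$, and $\ka_T$ near $\ka$ to be chosen, consider the Lipschitz load $\frac T2|\xb|^2+\frac12(T+\ka_T^2)(1-|\xb|^2)_+$. By \eqref{bracket}, read in the sense of distributions, its operator $L$ is given by
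\begin{equation}\label{cellform}
\lb Lw,z\rb=\lb\Delta w,\Delta z\rb-\ka_T^2\int_B\nabla w\cdot\nabla z+T\int_{\R^2\setminus B}\nabla w\cdot\nabla z+(T+\ka_T^2)\int_\Sigma w_\vt z_\vt .
\end{equation}
The disc is compressed, the exterior is stretched, and a taut ring on $\Sigma$ balances the two.

We now compute the force which a loaded cell transmits to its ring. Write $f=\sum f_n(r)e^{in\vt}$, and for $n\ge0$ put $\omega_n(r;\ka)=J_n(\ka r)-J_n(\ka)r^n$. Define
\[
z_0=1,\quad z_n=r^n-\frac{n(n-1)}{\ka J_{n+1}(\ka)}\,\omega_n(r;\ka)\ \ (n\ge1),\qquad
\cR f=\sum_{n\in\mathbb Z}e^{in\vt}\int_0^1f_nz_{|n|}\,r\,dr .
\]
Let $\cT$ be the real span of $\cos n\vt$ and $\sin n\vt$, $n\ge2$. Let $\cG$ be the span of their products with radial functions in $C_0^\infty(B\setminus\{0\})$.

\begin{lemma}[{\bf Cell Response}]\label{le:cell}
The map $\cR:L_2(B)\to H^{-1/2}(\Sigma)$ is bounded, and one can choose $\ka_T\to\ka$ so that the following hold as $T\to\infty$.
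\begin{enumerate}
\item There are radial $e^T\in H^2$, compactly supported in $2B$, with $\|e^T\|=1$, $e^T\to e$ in $H^2$, and $Le^T=O(T^{-\infty})$.
\item Let $f^T\to f$ in $L_2(B)$. There are $w^T\in H^2$, compactly supported in $2B$, such that $\alpha_T=\lb w^T,e^T\rb\to\lb f,e\rb$ and
\[
Lw^T=(f^T-\alpha_Te^T)\mathbf 1_B-g^T\delta_\Sigma+O(T^{-\infty}),\qquad g^T\to\cR(f-\lb f,e\rb e)\ \text{ in }H^{-1}(\Sigma).
\]
\item For $G\in\cG$ we have $\lb[G,e],e\rb=0$, and $G\mapsto\cR[G,e]$ maps $\cG$ onto $\cT$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1: Factorization.} Suppose $w\in H^2(\R^2)$ and $p\in H^2(B)$ satisfy
\begin{equation}\label{factor}
\Delta p=f,\ \ \Delta w+\ka_T^2w=p\ \text{ in }B,\qquad\Delta w=Tw\ \text{ outside }B,\qquad p=(T+\ka_T^2)w\ \text{ on }\Sigma .
\end{equation}
Then $\Delta w$ has no jump across $\Sigma$, so $\Delta w\in H^1(\R^2)$. Integrating by parts in \eqref{cellform} gives $\lb Lw,z\rb=-\int_B\nabla p\cdot\nabla z+\int_\Sigma p_\vt z_\vt$. In other words,
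\begin{equation}\label{ring}
Lw=f\mathbf 1_B-g\,\delta_\Sigma,\qquad g=(p_r+p_{\vt\vt})|_\Sigma .
\end{equation}
We solve \eqref{factor} mode by mode, and write the formulas for $n\ge0$. Let $p=p^0+\sum c_nr^{|n|}e^{in\vt}$, where $\Delta p^0=f$ and $p^0|_\Sigma=0$. Outside $B$ we must take
\[
w_n(r)=\frac{c_n}{T+\ka_T^2}\,\frac{K_n(\sqrt T\,r)}{K_n(\sqrt T)} .
\]
Recall that $-K_n'/K_n\ge1$, and that this ratio tends to $1$ at infinity for fixed $n$. Put $\nu_n=-\sqrt T\,K_n'(\sqrt T)/K_n(\sqrt T)$. The interior equation for $w_n$ has a regular solution with matching Cauchy data if and only if Green's identity holds:
\[
\int_0^1p_nJ_n(\ka_Tr)\,r\,dr=-w_n(1)\big(\nu_nJ_n(\ka_T)+\ka_TJ_n'(\ka_T)\big).
\]
We have $\int_0^1r^{n+1}J_n(\ka_Tr)\,dr=J_{n+1}(\ka_T)/\ka_T$. Also, $\omega_n(r;\ka_T)e^{in\vt}$ vanishes on $\Sigma$ and has Laplacian $-\ka_T^2J_n(\ka_Tr)e^{in\vt}$. The condition therefore becomes
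\begin{equation}\label{cn}
\ka_T^2\mu_nc_n=\int_0^1f_n\,\omega_n(r;\ka_T)\,r\,dr,\qquad
\mu_n=\frac{J_{n+1}(\ka_T)}{\ka_T}+\frac{\nu_nJ_n(\ka_T)+\ka_TJ_n'(\ka_T)}{T+\ka_T^2}.
\end{equation}

{\bf Step 2: The neutral mode.} The second term of $\mu_0$ is $O(T^{-1/2})$, and $J_1$ changes sign at $\ka$. We can thus choose $\ka_T\to\ka$ with $\mu_0=0$. Then \eqref{factor} with $f=0$ has a radial solution, with $p$ constant and $g=0$. It equals $J_0(\ka_Tr)-(1+\ka_T^2/T)J_0(\ka_T)$ in $B$, and outside $B$ it satisfies $|\Delta w|=T|w|\le Ce^{-\sqrt T(r-1)}$. We cut it off radially in $5/4<r<7/4$ and normalize. This gives $e^T$ and proves part 1.

{\bf Step 3: The other modes.} For fixed $n\ge1$ we have $\mu_n\to J_{n+1}(\ka)/\ka>0$. For $n\ge4$ the second term of $\mu_n$ is positive, since $J_n,J_n'>0$ on $(0,n]$. Thus $\mu_n\ge cJ_{n+1}(\ka_T)$ for all $n\ge1$ and large $T$.

The ratio of $J_{n+1}(s)$ to $(s/2)^{n+1}/(n+1)!$ is bounded above and below by positive constants, uniformly for $n\ge1$ and $0<s\le4$. It follows that
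\[
|\omega_n(r;\ka_T)|=\ka_Tr^n\int_r^1s^{-n}J_{n+1}(\ka_Ts)\,ds\le CJ_{n+1}(\ka_T)\,r^n(1-r).
\]
So \eqref{cn} gives $|c_n|\le Cn^{-3/2}\|f_n\|_{L_2(r\,dr)}$ for $n\geq1$. For $n=0$, \eqref{cn} requires $\lb f,\omega_0(\cdot;\ka_T)\mathbf 1_B\rb=0$, and we then take $c_0=0$.

Hence $p|_\Sigma\in H^{3/2}(\Sigma)$, $p\in H^2(B)$, and $w\in H^2(\R^2)$. For the last assertion, note that the Dirichlet problem for $\Delta+\ka_T^2$ in $B$ is invertible on the modes $|n|\ne1$, uniformly in $T$. In particular the radial part of $w$ is bounded by $C\|f\|$. By \eqref{ring},
\[
g_n=\int_0^1f_nr^{n+1}dr-n(n-1)c_n,\qquad|g_n|\le C(1+n)^{1/2}\|f_n\|_{L_2(r\,dr)} .
\]
Thus $g$ is bounded in $H^{-1/2}(\Sigma)$, and each functional $f\mapsto g_n$ converges in norm to the corresponding coefficient of $\cR f$. This also shows that $\cR$ is bounded.

To prove part 2, apply the construction to $f^T-\alpha_Te^T$, with $\alpha_T$ determined by the solvability condition. Since $c_e\omega_0(\cdot;\ka_T)\mathbf 1_B\to e$, we have $\alpha_T\to\lb f,e\rb$. Cut off the solution as in Step 2, which costs $O(T^{-\infty})$. Then add a bounded multiple of $e^T$ to achieve $\lb w^T,e^T\rb=\alpha_T$.

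{\bf Step 4: Surjectivity.} If $G=G_0(r)\cos n\vt$ with $n\ge2$, then $[G,e]$ has the same angular dependence. By \eqref{bracket}, $\cR[G,e]$ is $\cos n\vt$ times
\[
\int_0^1G_0\,b_n\,r\,dr,\qquad b_n=e''\Big(\frac{z_n'}r-\frac{n^2z_n}{r^2}\Big)+\frac{e'}r\,z_n'' .
\]
The same holds with sines, so it suffices to show $b_n\not\equiv0$ on $(0,1)$. The formulas for $e$ and $z_n$ extend $b_n$ analytically to $(0,\infty)$. We have $z_n=ar^n+a'J_n(\ka r)$ with $a=1+n(n-1)J_n(\ka)/(\ka J_{n+1}(\ka))>0$. Hence, as $r\to\infty$,
\[
b_n=-a\,c_e\ka^2n(n-1)\,r^{n-2}J_2(\ka r)+O(r^{-2}),
\]
which does not vanish identically.
\end{proof}

\subsection{An Array of Cells and the Membrane Limit}\label{sec:array}
Let $\xb_j=(0,5jU/\beta)$, $1\le j\le N$. A subscript $j$ on $B$, $2B$, $\Sigma$, $e$, $e^T$, $\cR$, $\cG$ or $\cT$ denotes translation to $\xb_j$. The distance from $(0,y)$ to $\pm\cC$ is $\beta|y|/U$, so
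\begin{equation}\label{apart}
(\overline{2B_j}\pm\cC)\cap\overline{2B_i}=\emptyset\qquad(i\ne j).
\end{equation}
Put $\nb=(-1,\beta)/U$. The set $B_j+\cC$ lies in $\{\nb\cdot(\xb-\xb_j)<1\}$, and its upper edge is the ray $\xb_j+\nb+s(\beta,1)$, $s\ge0$. Fix a disc $D$ centered at $0$ which contains every $\overline{2B_j}$. We take it so large that each of these rays crosses $\pd D$ at a point $\mathbf p_j$ in $\{x>1\}$. Let $D_*=D\setminus\bigcup\overline{B_j}$ and
\[
F_T=\frac T2|\xb|^2+\frac{T+\ka_T^2}2\sum_j(1-|\xb-\xb_j|^2)_+ .
\]
On $H_0^2(D)$ we set $L_T=L_{F_T}$ and $\widehat L_T=L_T+\sum_j\lb\cdot,e_j^T\rb e_j^T$. On $2B_j$, $L_T$ is the translate of \eqref{cellform}. The coefficient of $T$ in $L_T$ is the membrane form
\[
\fm(h,z)=\int_{D_*}\nabla h\cdot\nabla z+\sum_j\int_{\Sigma_j}h_\vt z_\vt .
\]
Its kernel in $H_0^2(D)$ is $\bigoplus_jH_0^2(B_j)$. The form of $\widehat L_T$ minus $T\fm$ converges in norm, and by \eqref{buckle} the limit is positive on this kernel. Lemma \ref{le:penalty} gives, for large $T$,
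\begin{equation}\label{coercive}
\lb\widehat L_Tw,w\rb\ge c\|\Delta w\|^2+(T-T_0)\,\fm(w,w).
\end{equation}
So $R_T=\widehat L_T^{-1}:H^{-2}(D)\to H_0^2(D)$ is uniformly bounded. By Lemma \ref{le:cell}(1),
\begin{equation}\label{quasi}
R_Te_j^T=e_j^T+O(T^{-\infty})\ \text{ in }H^2,\qquad\lb L_Tw,\bar w\rb\ge-O(T^{-\infty})\|w\|^2 .
\end{equation}
For the inequality, split off the $L_2$ projection of $w$ onto the $e_j^T$ and apply \eqref{coercive} to the remainder.

Let $\cH$ be the space of $h\in H^1(D_*)$ with $h|_{\pd D}=0$ and $h|_{\Sigma_j}\in H^1(\Sigma_j)$, with inner product $\fm$. Let $\cM:\cH\to\cH'$ be the Riesz map. Restrictions of $C_0^\infty(D)$ functions are dense in $\cH$: approximate the traces by trigonometric polynomials, and the remainder in $H_0^1(D_*)$. For $f\in L_2(D)$ define
\[
\ell_jf=f\mathbf 1_{D_*}+\cR_j(f-\lb f,e_j\rb e_j)\,\delta_{\Sigma_j}\in\cH' .
\]

\begin{lemma}[{\bf Interaction of Two Cells}]\label{le:interact}
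Let $i\ne j$, and let $f^T\to f$ and $\tilde f^T\to\tilde f$ in $L_2(D)$. Assume that $f^T=0$ on $2B_l$ for $l\ne j$, and that $\tilde f^T=0$ on $2B_l$ for $l\ne i$. Then
\[
T\lb R_Tf^T,\tilde f^T\rb\to\lb\ell_i\tilde f,\cM^{-1}\ell_jf\rb .
\]
\end{lemma}
\begin{proof}
Lemma \ref{le:cell}(2) provides $w^T$ supported in $2B_j$ with $\widehat L_Tw^T=f^T-\ell^T+O(T^{-\infty})$, where
\[
\ell^T=(f^T-\alpha_Te_j^T)\mathbf 1_{D_*}+g^T\delta_{\Sigma_j}\to\ell_jf\quad\text{in }\cH' .
\]
Thus $R_Tf^T=w^T+R_T\ell^T+O(T^{-\infty})$ in $H^2$. Define $\tilde w^T$ and $\tilde\ell^T$ in the same way at the cell $i$. By the supports, $\lb w^T,\tilde f^T\rb=\lb\ell^T,\tilde w^T\rb=0$. Since $R_T$ is symmetric,
\[
\lb R_Tf^T,\tilde f^T\rb=\lb\ell^T,R_T\tilde f^T\rb+O(T^{-\infty})=\lb\ell^T,R_T\tilde\ell^T\rb+O(T^{-\infty}).
\]
For any family $\ell^T\to\ell$ in $\cH'$ we have
\[
T\lb\ell^T,R_T\ell^T\rb=\sup_{w\in H_0^2(D)}\big\{2\lb\ell^T,w\rb-T^{-1}\lb\widehat L_Tw,w\rb\big\}\to\lb\ell,\cM^{-1}\ell\rb .
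\]
Here the upper bound follows from \eqref{coercive}, and the lower bound follows by fixing $w$ and using density. Polarization completes the proof.
\end{proof}

\subsection{Control of the Interaction Matrix}
For $G\in C_0^\infty(\bigcup B_j)$ put $W_G=Q(0)-[G,\cdot]$. The membrane deflections produced by the $j$th cell, in the direct and in the reversed flow, are
\[
h_j=\cM^{-1}\ell_jW_Ge_j,\qquad h_j^*=\cM^{-1}\ell_jW_G^*e_j .
\]
They depend only on $G|_{B_j}$. Define the $N\times N$ matrix $\Phi(G)$ by
\[
\Phi_{jj}=\lb W_Ge_j,e_j\rb,\qquad\Phi_{ij}=-\fm(h_i^*,h_j)\quad(i\ne j).
\]
The next lemma is where the supersonic character of the flow is decisive.

\begin{lemma}[{\bf Non-Reciprocity}]\label{le:indep}
Fix $G$ and $i$, and let $h=\sum_{j<i}(c_jh_j+c_j^*h_j^*)$. If $h|_{\Sigma_i}$ is orthogonal to $\cT_i$, then all $c_j$ and $c_j^*$ vanish.
\end{lemma}
\begin{proof}
By \eqref{support} and \eqref{apart}, $\cM h$ vanishes in $2B_i$. So $h$ is harmonic in the annulus $2B_i\setminus\overline{B_i}$, and $h_r+h_{\vt\vt}=0$ on $\Sigma_i$. For its Fourier coefficients about $\xb_i$ this reads $\hat h_n'(1)=n^2\hat h_n(1)$. By hypothesis $\hat h_n(1)=0$ for $|n|\ge2$, so these modes vanish. Moreover $\hat h_0$ is constant and $\hat h_{\pm1}$ are multiples of $r$. Thus $h$ is affine in the annulus.

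Let $H=\sum_{j<i}(c_jVe_j+c_j^*V^*e_j)$, a $C^1$ function on $\R^2$. By Lemma \ref{le:aero}(2), in $D_*$ we have
\[
-\Delta h=\sum_{j<i}\big(c_jQ(0)e_j+c_j^*Q(0)^*e_j\big)=\Delta H .
\]
Hence $h+H$ is harmonic in the connected set $D_*$. By \eqref{apart}, $H=0$ on $2B_i$. Therefore $h+H$ is affine in the annulus, and so in all of $D_*$. As $h=0$ on $\pd D$, the function $H$ coincides on $\pd D$ with an affine function.

Since $e_j>0$ in $B_j$ and the kernel of $V$ is positive almost everywhere in $\cC$, the function $Ve_j$ is positive on $B_j+\cC$ and zero elsewhere. Suppose some $c_j\ne0$, and take the largest such $j$. Near $\mathbf p_j$ the functions $Ve_l$ with $l<j$ vanish. So do all the $V^*e_l$, which are supported in $\{x\le1\}$. Thus $H=c_jVe_j$ near $\mathbf p_j$. This function is zero on an arc of $\pd D$ on one side of $\mathbf p_j$, and nonzero on the other side. But an affine function which vanishes on a circular arc vanishes identically. This contradiction shows that all $c_j=0$. Reflection in the $y$-axis gives $c_j^*=0$ in the same way.
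\end{proof}

\begin{lemma}\label{le:zero}
There are an affine space $\Theta\subset C_0^\infty(\bigcup B_j)$ of dimension $N^2$ and $G^\circ\in\Theta$ such that $\Phi(G^\circ)=0$ and the derivative of $\Phi|_\Theta$ at $G^\circ$ is invertible.
\end{lemma}
\begin{proof}
Choose radial $G_j^0\in C_0^\infty(B_j)$ with $\int G_j^0[e_j,e_j]=-1$. Consider $G=\sum_j(t_jG_j^0+G_j)$ with $t_j\in\R$ and $G_j\in\cG_j$. Then $\Phi_{jj}=t_j+\lb Q(0)e,e\rb$, and the equations $\Phi_{jj}=0$ fix the $t_j$.

Take $G_1=0$, and suppose $G_1,\dots,G_{i-1}$ have been chosen. For $j<i$ the entries
\[
\Phi_{ij}=-\lb\ell_iW_G^*e_i,h_j\rb,\qquad\Phi_{ji}=-\lb\ell_iW_Ge_i,h_j^*\rb
\]
do not depend on $G_l$ for $l>i$, and they are affine in $G_i$. Their linear parts are $\int_{\Sigma_i}gh_j$ and $\int_{\Sigma_i}gh_j^*$, where $g=\cR_i[G_i,e_i]$. By Lemmas \ref{le:cell}(3) and \ref{le:indep}, this linear map $\cG_i\to\R^{2(i-1)}$ is onto. Choose a subspace on which it is an isomorphism, and choose $G_i$ in this subspace so that these entries vanish.

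Let $\Theta$ be the span of these subspaces and the $G_j^0$. Its dimension is $N+\sum_i2(i-1)=N^2$. The derivative of $\Phi|_\Theta$ at the point constructed is block triangular with invertible diagonal blocks.
\end{proof}

\subsection{An Exact Kernel and Stability of the Remaining Spectrum}\label{sec:stab}
We shall shrink the array by the factor $\eta=T^{-2/3}$. Under $\xb\mapsto\eta\xb$ each of $\Delta^2w$, $[F,w]$ and $f_3(w)$ is multiplied by $\eta^{-4}$. By \eqref{scaling}, for the load $(F_T+\eta^3G)(\cdot/\eta)$ the operator $\eta^4P(\la)$ becomes
\begin{equation}\label{scaledP}
\widetilde P(\la)=L_T-\eta^3[G,\cdot]+\eta^4(\la^2+k\la)+\eta^3Q(\eta\la),\qquad\widetilde P(0)=L_T+T^{-2}W_G .
\end{equation}
We first study it on $H_0^2(D)$. For $G$ near $G^\circ$ in $\Theta$ and large $T$, set
\begin{equation}\label{grushin}
\vp_j=(\widehat L_T+T^{-2}W_G)^{-1}e_j^T,\quad\psi_j=(\widehat L_T+T^{-2}W_G^*)^{-1}e_j^T,\quad C_{ij}(G)=\delta_{ij}-\lb\vp_j,e_i^T\rb .
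\end{equation}
Then $\widetilde P(0)\vp_j=\sum_iC_{ij}e_i^T$ and $\widetilde P(0)^*\psi_i=\sum_jC_{ij}e_j^T$. Every $w\in\ker\widetilde P(0)$ equals $\sum_j\lb w,e_j^T\rb\vp_j$, and similarly for the transpose. So if $C(G)=0$, the $\vp_j$ and the $\psi_j$ are bases of the two kernels. The derivative of $C_{ij}$ in a direction $\dot G$ is $-T^{-2}\int\dot G[\vp_j,\psi_i]$. Hence:
\begin{equation}\label{nondeg}
\text{at a nondegenerate zero of $C$, the functions $[\vp_j,\psi_i]$ are linearly independent.}
\end{equation}
The Neumann series and \eqref{quasi} give
\[
C_{ij}=T^{-2}\lb W_Ge_j^T,e_i^T\rb-T^{-4}\lb R_TW_Ge_j^T,W_G^*e_i^T\rb+O(T^{-6}),
\]
with the error estimated in $C^1$ on bounded subsets of $\Theta$. For $i\ne j$ the first term vanishes by \eqref{apart}, and Lemma \ref{le:interact} applies to the second. Therefore
\[
T^2C_{jj}\to\Phi_{jj},\qquad T^5C_{ij}\to\Phi_{ij}\quad(i\ne j).
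\]
The explicit terms are polynomials in $G$ of degree at most two, so the convergence is locally in $C^1$. By Lemma \ref{le:zero} and the inverse function theorem, $C$ has a nondegenerate zero $G_T$ for large $T$, and $G_T\to G^\circ$.

From now on $G=G_T$. We have $\vp_j,\psi_j\to e_j$ in $H^2$. By Lemma \ref{le:aero}(1) and \eqref{apart}, $\lb Q'(0)e_j,e_i\rb=\delta_{ij}$. Thus
\begin{equation}\label{damping}
\eta^{-4}\lb\widetilde P'(0)\vp_j,\psi_i\rb\to(k+1)\delta_{ij}.
\end{equation}

\begin{lemma}[{\bf Aerodynamic Stabilization}]\label{le:stable}
For large $T$, the operator $\widetilde P(\la)$ is injective on $H_0^2(D)$ for all $\la\ne0$ with $\re\la\ge0$.
\end{lemma}
\begin{proof}
Otherwise, along a sequence $T\to\infty$, there are such $\la$ and $w$ with $\widetilde P(\la)w=0$ and $\|w\|=1$. Put $\omega=\eta^2\la$. Then
\begin{equation}\label{omega}
\widetilde P(\la)=L_T+\omega^2+\eta^2(k+1)\omega+O(\eta^3),
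\end{equation}
where the error is measured in $\mathscr L(H_0^2,L_2)$ and is uniform in $\la$. After passing to a subsequence, one of two cases occurs.

{\bf Case 1: $|\omega|\ge c>0$.} Pair the equation with $\bar w$. By \eqref{coercive}, $\|\Delta w\|\le C|\omega|$. Dividing by $\omega$ and taking real parts, we obtain
\[
\re\omega\,\big(1+|\omega|^{-2}\lb L_Tw,\bar w\rb\big)+\eta^2(k+1)=O(\eta^3).
\]
The first term is nonnegative by \eqref{quasi}. This is impossible for small $\eta$.

{\bf Case 2: $\omega\to0$.} Applying $R_T$ and using \eqref{omega} and \eqref{quasi}, we get $w=\sum_j\lb w,e_j^T\rb e_j^T+o(\|\Delta w\|)$ in $H^2$. So along a subsequence $w\to\sum_ja_je_j$ in $H^2$, with some $a_i\ne0$. Pair the equation with $\psi_i$, use $\widetilde P(0)^*\psi_i=0$, and divide by $\eta^4\la$:
\[
(\la+k)\lb w,\psi_i\rb+\Big\lb\frac{Q(\eta\la)-Q(0)}{\eta\la}\,w,\psi_i\Big\rb=0 .
\]
The difference quotient is bounded on the closed right half-plane. Hence $\la$ is bounded, and the quotient tends to $Q'(0)$. It follows that $(\la+k+1)a_i\to0$, which contradicts $\re\la\ge0$.
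\end{proof}

Next we compute the cubic term. Assume, after a translation, that $0\in\Om$. Let $\Om_\eta=\eta^{-1}\Om$; it contains $\overline D$ for large $T$. We have
\[
[e,e]=r^{-1}\big((e')^2\big)'=\Delta\varrho,\qquad\varrho(r)=-\int_r^\infty e'(s)^2\,\frac{ds}s ,
\]
and $\varrho$ is supported in $\overline B$. Let $\varrho_j$ be its translates, and let $\Pi_\eta$ be the orthogonal projection of $L_2(\R^2)$ onto $\Delta H_0^2(\Om_\eta)$. Since $\Delta C_0^\infty(\R^2)$ is dense in $L_2(\R^2)$, $\Pi_\eta\to I$ strongly. Hence
\[
\big([e_j,e_j],[e_i,e_i]\big)_{H^{-2}(\Om_\eta)}=\lb\Pi_\eta\varrho_j,\varrho_i\rb\to\|\varrho\|^2\delta_{ij}.
\]
Also $[e_i,e_j]=0$ for $i\ne j$. So by \eqref{cubic}, with the Airy function taken on $\Om_\eta$,
\begin{equation}\label{cubiclimit}
\Big\lb f_3\Big(\sum_ja_j\vp_j\Big),\psi_i\Big\rb\to\|\varrho\|^2a_i^3\qquad(T\to\infty).
\end{equation}

\subsection{Insertion into the Panel and Proof of Proposition \ref{pr:critical}}\label{sec:insert}
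Fix $T$ so large that Lemma \ref{le:stable} holds and the errors in \eqref{damping} and \eqref{cubiclimit} are as small as we wish. It remains to replace $D$ by $\Om_\eta$ and to smooth the load.

Let $\chi(r)$ be smooth, with $\chi=0$ on $D$ and $\chi''>0$ outside $\overline D$. By \eqref{bracket} the form $\mathfrak n(w)=-\int\chi[w,w]$ is nonnegative on $H_0^2(\Om_\eta)$, and its kernel is $H_0^2(D)$. Let $F_T^\tau$ be smooth functions converging uniformly to $F_T$ on $\Om_\eta$ as $\tau\to\infty$. On $H_0^2(\Om_\eta)$ let $L^\tau$ be the operator of the load $F_T^\tau+\tau\chi$. Define $\widehat L^\tau$, $R^\tau$, $\widetilde P^\tau$, $\vp_j^\tau$, $\psi_j^\tau$ and $C^\tau$ as before, with $L^\tau$ in place of $L_T$. By Lemma \ref{le:penalty}, \eqref{coercive} and the continuity of $L_F$ in $F\in L_\infty$, we have for large $\tau$
\begin{equation}\label{coercive2}
\lb\widehat L^\tau w,w\rb\ge c\|\Delta w\|^2+(\tau-\tau_0)\,\mathfrak n(w).
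\end{equation}

{\bf Step 1: The kernel persists.} Let $f_\tau\rightharpoonup f$ in $H^{-1}(\Om_\eta)$. By \eqref{coercive2}, $R^\tau f_\tau$ is bounded in $H_0^2$, and its weak limit points lie in $H_0^2(D)$. Testing with $H_0^2(D)$ identifies the limit:
\begin{equation}\label{limit}
R^\tau f_\tau\rightharpoonup R_T(f|_D)\quad\text{in }H_0^2(\Om_\eta).
\end{equation}
By compactness, $R^\tau\to R_T$ in the norm of $\mathscr L(H^{-1}(\Om_\eta),H_0^1(\Om_\eta))$. On $H_0^1(\Om_\eta)$ the operator $I+T^{-2}R_TW_G$ is a compact perturbation of the identity. Its kernel lies in $H_0^2(D)$ and is therefore trivial, so it is invertible. It follows that
\[
(\widehat L^\tau+T^{-2}W_G)^{-1}=(I+T^{-2}R^\tau W_G)^{-1}R^\tau
\]
exists and converges in $\mathscr L(H^{-1},H_0^1)$, together with its derivative in $G$, uniformly near $G_T$. The same is true with $W_G^*$.

So $C^\tau\to C$ in $C^1$ near $G_T$, and $C^\tau$ has a nondegenerate zero $G^\tau\to G_T$. We take $G=G^\tau$ in $\widetilde P^\tau$. The bases $\vp_j^\tau$ and $\psi_j^\tau$ of the two kernels converge to $\vp_j$ and $\psi_j$ weakly in $H^2$, hence strongly in $W^{1,4}$. The left sides of \eqref{damping} and \eqref{cubiclimit} therefore change arbitrarily little when $\tau$ is large. Statement \eqref{nondeg} applies as before.

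{\bf Step 2: Stability persists.} Suppose that along a sequence $\tau\to\infty$ we have $\widetilde P^\tau(\la_\tau)w_\tau=0$, with $\|w_\tau\|=1$, $\re\la_\tau\ge0$ and $\la_\tau\ne0$. By \eqref{coercive2}, Lemma \ref{le:high} applies in the original variables with constants independent of $\tau$. So we may assume $\la_\tau\to\la$.

The equation gives $\|\widehat L^\tau w_\tau\|_{H^{-1}}\le C\|w_\tau\|_{H^1}$. By \eqref{coercive2} and interpolation, $w_\tau$ is bounded in $H^2$. By \eqref{limit}, a subsequence converges weakly to some $w\in H_0^2(D)$ with $\|w\|=1$ and $\widetilde P(\la)w=0$. Lemma \ref{le:stable} forces $\la=0$, so $w=\sum_ja_j\vp_j$. For every $i$,
\[
0=\la_\tau^{-1}\big\lb(\widetilde P^\tau(\la_\tau)-\widetilde P^\tau(0))w_\tau,\psi_i^\tau\big\rb\to\lb\widetilde P'(0)w,\psi_i\rb .
\]
The matrix in \eqref{damping} is invertible, so $w=0$, a contradiction.

{\bf Step 3: Normalization.} Fix a large $\tau$ and put
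\[
F=(F_T^\tau+\tau\chi+T^{-2}G^\tau)(\cdot/\eta)\in C^\infty(\overline\Om).
\]
Properties (P1) and (P3) hold, with the rescaled $\vp_j^\tau$ and $\psi_j^\tau$ as bases. Up to positive scalar factors, the matrix $\lb P'(0)\vp_j,\psi_i\rb$ is as close as we wish to the identity, and the cubic forms are as close as we wish to $a_i^3$. Apply the inverse of this matrix to the basis $(\psi_i)$ to obtain (P2). Then replace $(\vp_j,\psi_j)$ by $(s\vp_j,s^{-1}\psi_j)$. This preserves (P2) and multiplies the cubic forms by $s^2$, so a suitable $s$ gives (P4). Neither change affects (P3). The proof of Proposition \ref{pr:critical} is complete.

\subsection{Nonlinear Dynamics Near the Critical Load}
Let $\mathscr X$ be the class of smooth vector fields, in all dimensions, for which the conclusion of Theorem \ref{th:univ} holds for all $m$, $\rho$ and $\ep$. For $a\in\R^N$ write $a^3=(a_1^3,\dots,a_N^3)$.

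\begin{proposition}\label{pr:network}
For every real $N\times N$ matrix $A$, the field $Aa-a^3$ belongs to $\mathscr X$.
\end{proposition}
\begin{proof}
Take $F$ from Proposition \ref{pr:critical}, with the error in (P4) small in terms of $N$, $m$, $\rho$ and $\ep$.

{\bf Step 1: The linear semigroup.} Let $\bA_0$ be the generator on $\bH$ which corresponds to $u_{tt}+(k+1)u_t+\Delta^2u=0$, the third component recording the history. Its semigroup is exponentially stable. The linear part of \eqref{reduced} with load $F$ has the generator $\bA=\bA_0+\mathbb J\mathbb K$. Here $\mathbb Jf=(0,f,0)$, and
\[
\mathbb K(u,u_1,\xi)=[F,u]-Uu_x-\int_0^{t^*}\cK(s)\xi(-s)\,ds
\]
is bounded from $\bH$ to $L_2(\Om)$.

Put $\mathbb E(\la)w=(w,\la w,e^{\la\,\cdot}w)$. Then $(\la-\bA)\mathbb E(\la)=\mathbb JP(\la)$, and every eigenvector of $\bA$ has the form $\mathbb E(\la)w$. The operator $P(\la):H^4\cap H_0^2\to L_2$ is Fredholm of index zero. So by (P1), for $\re\la\ge0$ and $\la\ne0$,
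\begin{equation}\label{resolvent}
(\la-\bA)^{-1}=\big(I+\mathbb E(\la)P(\la)^{-1}\mathbb K\big)(\la-\bA_0)^{-1}.
\end{equation}
By Lemma \ref{le:high} this is uniformly bounded for large $|\la|$.

By (P2), the Lyapunov--Schmidt reduction of $P(\la)$ at $0$ is the matrix $\la I+O(\la^2)$. Thus $P(\la)^{-1}=\la^{-1}\sum_j\lb\cdot,\psi_j\rb\vp_j+O(1)$ near $0$. Formula \eqref{resolvent} extends to a punctured neighborhood of $0$ and shows that $0$ is a simple pole of the resolvent. The spectral projection $\Pi$ has range $\ker\bA$, which is spanned by the $\mathbb E(0)\vp_j$, and
\[
\Pi\mathbb Jf=\sum_j\lb f,\psi_j\rb\,\mathbb E(0)\vp_j .
\]
On $\mathcal Z=\ker\Pi$ the resolvent is holomorphic and bounded in the closed right half-plane. By the Gearhart--Pr\"uss theorem \cite{pruss}, in a Hilbert space this implies that $e^{t\bA}|_{\mathcal Z}$ is exponentially stable.

{\bf Step 2: Unfolding.} By (P3) there is $G\in C_0^\infty(\Om)$ with $\lb[G,\vp_j],\psi_i\rb=A_{ij}$. Let $F_0=F+\delta^2G$, and write the plate state as $\yb=\delta\big(\sum_ja_j\mathbb E(0)\vp_j+z\big)$ with $z\in\mathcal Z$. Put $w=\sum_ja_j\vp_j+z_1$, where $z_1$ is the first component of $z$. Then \eqref{reduced} reads
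\[
\dot a_i=\delta^2\lb[G,w]-f_3(w),\psi_i\rb,\qquad\dot z=\bA z+\delta^2(I-\Pi)\mathbb J\big([G,w]-f_3(w)\big).
\]
By (K1), Lemma \ref{le:slow} applies for small $\delta$, with $c=\delta^2$. By (P4) the realized field is as close as required to $Aa-a^3$. The first component of the embedding is $\delta(\sum_ja_j\vp_j+h_1(a))$ with $h_1$ small in $C^1$, so it is an embedding too. For fixed $\delta$, all of this remains true when $G$ varies in a small ball of $H^4(\Om)\subset W^{2,\infty}(\Om)$. This gives an open set of loads.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{th:univ}}\label{sec:univ}
By its definition, $\mathscr X$ is closed under multiplication by positive constants, under diffeomorphisms of $\R^d$, and under limits in $C^\infty_{loc}$. It is also closed under slow-fast reduction.

\begin{lemma}\label{le:closure}
Suppose that for all small $\delta>0$ the class $\mathscr X$ contains a field on $\R^d\times\R^{d'}$ of the form
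\[
\dot q=c_\delta X_\delta(q,z),\qquad\dot z=-z+g_\delta(q,z).
\]
Suppose that $0<c_\delta\to0$, and that $g_\delta\to0$ and $X_\delta\to X_0$ in $C^\infty_{loc}$, as $\delta\to0$. Then $X_0(\cdot,0)\in\mathscr X$.
\end{lemma}
\begin{proof}
Given $m$, $\rho$ and $\ep<1$, fix a small $\delta$. For an open set of loads we can realize on $\bB_{\rho+5}$, by an embedding $\iota_1$, a field $Z$ whose $C^{m+1}$ distance from the given one is a small multiple of $c_\delta$. By Lemma \ref{le:slow} the flow of $Z$ realizes on $\bB_\rho$, by an embedding $\iota_2$, a field $\widetilde X$ within $\ep$ of $X_0(\cdot,0)$ in $C^m(\bB_\rho)$.

Let $\yb$ be at a small distance $\sigma$ from $\iota_1\iota_2(q)$, where $q\in\bB_\rho$. By \eqref{track}, $S_t\yb$ tracks a $Z$-orbit which starts within $C\sigma$ of $\iota_2(q)$. That orbit in turn tracks an $\widetilde X$-orbit which starts within $C\sigma$ of $q$. While the latter stays in $\bB_\rho$, the $Z$-orbit stays in $\bB_{\rho+5}$. So \eqref{track} holds for $\iota_1\circ\iota_2$. The first component of this map is a composition of embeddings.
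\end{proof}

{\bf Step 1: Linear plus homogeneous cubic fields.} Let $X(q)=A_0q+H(q)$ with $H$ homogeneous of degree three. Cubes of linear forms span the cubic forms, so $H(q)=-\sum_ib_i(l_i\cdot q)^3$ for some $b_i,l_i\in\R^d$. Adjoining the two pairs $(8b,l)$ and $(-b,2l)$ leaves this sum unchanged and adds $6b\otimes l$ to $\sum_ib_i\otimes l_i$. We may therefore assume that the latter matrix is the identity.

We thus have linear maps $\mathsf L:\R^d\to\R^N$ and $\mathsf B:\R^N\to\R^d$ with $\mathsf{BL}=I$ and $H(q)=-\mathsf B(\mathsf Lq)^3$. Take $A=\mathsf LA_0\mathsf B-\delta^{-1}(I-\mathsf{LB})$, and write $a=\mathsf Lq+z$ with $z\in\ker\mathsf B$. The field $\delta(Aa-a^3)$ becomes
\[
\dot q=\delta\big(A_0q-\mathsf B(\mathsf Lq+z)^3\big),\qquad\dot z=-z-\delta(I-\mathsf{LB})(\mathsf Lq+z)^3 .
\]
By Proposition \ref{pr:network} and Lemma \ref{le:closure}, $X\in\mathscr X$.

{\bf Step 2: Degree at most three.} Write $X(q)=H(q,1)$, where $H(q,s)$ is homogeneous of degree three. The system $\dot q=\delta^2H(q,s)$, $\dot s=\frac12(s-s^3)$ belongs to $\mathscr X$ by Step 1. With $s=1+\delta z$ it reads
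\[
\dot q=\delta^2H(q,1+\delta z),\qquad\dot z=-z-\tfrac32\delta z^2-\tfrac12\delta^2z^3 .
\]
Hence $X\in\mathscr X$.

{\bf Step 3: Any degree.} We argue by induction. A polynomial field of degree $p\ge4$ can be written as $X(q)=Z(q,q\otimes q)$, with $Z$ of degree at most $p-1$. The system $\dot q=\delta Z(q,s)$, $\dot s=q\otimes q-s$ belongs to $\mathscr X$ by the induction hypothesis. With $z=s-q\otimes q$ the second equation becomes $\dot z=-z-\delta(Z\otimes q+q\otimes Z)$. Hence $X\in\mathscr X$.

Polynomial fields are dense in $C^\infty_{loc}$, so $\mathscr X$ contains every smooth field. This proves Theorem \ref{th:univ}.

\subsection{Return to the Flow: Proofs of Theorem \ref{th:full} and Corollary \ref{co:chaos}}
{\bf Step 1: Reconstruction of the flow.} The curve $\iota(\widetilde X^{ct}q)$, $t\in\R$, is a complete trajectory of $S_t$ of class $C^1$. Its displacement $u$ therefore lies in $C^1(\R;H_0^2)\cap C^2(\R;L_2)$. Let $\zeta(t)$ be smooth, equal to $0$ for $t\le-t^*-2$ and to $1$ for $t\ge-t^*-1$. Let $\phi$ solve the flow equation with Neumann datum $h=(\pd_t+U\pd_x)(\zeta u)$ and vanish for $t\le-t^*-2$.

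The functions $h$, $h_t$ and $h_x$ are continuous in time with values in $L_2(\R^2)$. For smooth data one has
\[
\frac d{dt}\Big\{\tfrac12\|\phi_t+U\phi_x\|^2+\tfrac12\|\nabla\phi\|^2+\lb h,\gamma[\phi]\rb\Big\}=\lb h_t+Uh_x,\gamma[\phi]\rb .
\]
By the trace theorem, Gronwall's inequality and approximation of $h$, the pair $(\phi,\phi_t)$ is continuous with values in $H^1\times L_2$. It has compact support at each time. By (K3) and \eqref{reduced}, $(\phi,u)$ is a weak solution of \eqref{flowplate} for $t\ge0$. Its state at $t=0$ is the required $y^\circ$, and part 1 follows.

{\bf Step 2: Free waves.} For arbitrary data $y\in Y$ write $\phi=\phi^f+\phi^p$, where $\phi^f$ has the Cauchy data of $\phi$ and zero Neumann datum. Let $\mathcal E_R(t)$ be the $H^1\times L_2$ norm of $(\phi^f,\phi_t^f)(t)$ on $\{|\xb|<R\}$. The energy $\|\phi^f_t+U\phi^f_x\|^2+\|\nabla\phi^f\|^2$ is conserved, and it controls $\mathcal E_R^2$ by Sobolev's inequality. Since $U>1$, a free wave with compact support is carried out of every ball in finite time. By density, $\mathcal E_R(t)\to0$ for all $y$ and $R$. In addition, there is $t_R>t^*$, independent of $y$, such that
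\begin{equation}\label{free}
\mathcal E_R(t)\le C_R\|y-y^\circ\|_Y\qquad(t\ge t_R).
\end{equation}

{\bf Step 3: Comparison with the delay equation.} By \eqref{track} and the asymptotic stability of $\Lambda$, there is $\sigma>0$ such that the closed $\sigma$-neighborhood $\mathcal N$ of $\iota(\Lambda)$ has a bounded forward orbit and is attracted uniformly to $\iota(\Lambda)$. We claim that for each $t_1>0$ there are $R$ and $C$ such that, if $t_0>t^*$, $\yb(t_0)\in\mathcal N$ and $C\mathcal E_R(t_0)\le1$, then
\begin{equation}\label{pseudo}
\|\yb(t_0+t)-S_t\yb(t_0)\|_{\bH}\le C\mathcal E_R(t_0),\qquad0\le t\le t_1 .
\end{equation}
To see this, restart \eqref{flowplate} at time $t_0$ from $(\phi^p,\phi^p_t;u,u_t)(t_0)$, and join the resulting solution to $(\phi^p,u)|_{[0,t_0]}$. The joined flow has zero Cauchy data at time $0$. By (K3) and (K4), the new plate state at time $t_0+t$ is $S_t\yb(t_0)$.

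The difference of the two solutions satisfies the linear flow-plate system. Its data are $(\phi^f,\phi_t^f;0,0)(t_0)$, and its source is the difference of the von Karman forces. A free wave which starts outside a sufficiently large ball does not reach $\Om$ within time $t_1$. So we may cut off the data outside such a ball without changing the plate component. Now \eqref{pseudo} follows from (K1), (K2) and Gronwall's inequality.

{\bf Step 4: Attraction.} Choose $t_1$ so that $S_{t_1}\mathcal N$ lies within $\sigma/2$ of $\iota(\Lambda)$, and let $R$ correspond to $t_1$. If $y$ is close to $y^\circ$, then $\yb(t_R)\in\mathcal N$ by continuous dependence. By \eqref{free}, \eqref{pseudo} and induction, $\yb(t_R+jt_1)\in\mathcal N$ for all $j\ge0$.

Now apply \eqref{pseudo} at these times with $(l+1)t_1$ in place of $t_1$, and let $j\to\infty$. Since the local norms of $\phi^f$ tend to zero, we get for every $l$
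\[
\limsup_{t\to\infty}\dist(\yb(t),\iota(\Lambda))\le\sup_{t\ge lt_1}\ \sup_{\yb'\in\mathcal N}\dist(S_t\yb',\iota(\Lambda)).
\]
The right side tends to $0$ as $l\to\infty$, which proves part 2. For compactly supported flow data, $\yb(t)$ is eventually a trajectory of $S_t$ by (K4). Part 3 then follows from \eqref{track} and the stability of $\Lambda$. This proves Theorem \ref{th:full}.

\begin{proof}[Proof of Corollary \ref{co:chaos}]
Hyperbolic attractors are structurally stable: every $C^1$-close vector field has a nearby hyperbolic attractor on which its flow is orbit equivalent to the original one \cite[Chapter 18]{KH}. Apply Theorem \ref{th:univ} with $\rho$ large and $\ep$ small, and then Theorem \ref{th:full}.

For item 1, take a planar field with the required number of hyperbolic stable cycles. For items 2 and 3, take the geodesic flow on the unit tangent bundle of a closed hyperbolic manifold of high dimension. Embed this bundle in some $\R^d$, and extend the field to a tubular neighborhood so that it contracts the normal fibers.
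\end{proof}

\section{Appendix}
\subsection{Proof of Lemma \ref{le:slow}}
Multiply $X$ and $g$ by a smooth cutoff supported in $\mathcal W$ and equal to $1$ for $|q|\le\rho+1$, $\|z\|\le1$. Let $\|e^{t\bA}\|\le Ce^{-4\alpha t}$. Constants below do not depend on $\delta_0$.

Let $\mathcal S$ be the set of $h\in C^m(\R^d;\mathcal Z)$ whose derivatives of orders $0,\dots,m$ are bounded by $1$ and are $1$-Lipschitz. By interpolation, $\mathcal S$ is complete in the supremum norm. For $h\in\mathcal S$ let $q_h(t,\cdot)$ be the flow of $cX(q,h(q))$. By Gronwall's inequality, its derivatives of orders $1,\dots,m$ and their Lipschitz constants are at most $Ce^{C\delta_0|t|}$. Likewise $|q_h-q_{h'}|\le Ce^{C\delta_0|t|}\sup\|h-h'\|$. Hence, for small $\delta_0$,
\[
h\mapsto\int_{-\infty}^0e^{-s\bA}g\big(q_h(s,\cdot),h(q_h(s,\cdot))\big)\,ds
\]
is a contraction of $\mathcal S$. Its fixed point $h$ has $C^m$ norm at most $C\delta_0$, and its graph is invariant. The field $\widetilde X(q)=X(q,h(q))$ is complete and lies within $C\delta_0$ of $X(\cdot,0)$ in $C^m$.

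Trajectories on the graph are mild solutions of class $C^1$. So $h(q)$ lies in the domain of $\bA$, and $\bA h+g(q,h)=c\,Dh\,\widetilde X$. It follows that for any solution $(q(t),z(t))$ the function $\zeta=z-h(q)$ is a mild solution of $\dot\zeta=\bA\zeta+O(\delta_0\|\zeta\|)$. Thus $\|\zeta(t)\|\le Ce^{-3\alpha t}\|\zeta(0)\|$. Since $\dot q=c\widetilde X(q)+O(\|\zeta\|)$,
\[
\Big|\frac d{ds}\,q_h(t-s,q(s))\Big|\le Ce^{\alpha|t-s|}e^{-3\alpha s}\|\zeta(0)\| .
\]
Therefore $q'=\lim_{s\to\infty}q_h(-s,q(s))$ exists, and $|q(t)-q_h(t,q')|\le Ce^{-3\alpha t}\|\zeta(0)\|$.

If the initial point is at distance $\sigma$ from a point of the graph, then $\|\zeta(0)\|\le C\sigma$. This proves \eqref{track} for the truncated system. If $\sigma_0$ is small, the cutoff equals $1$ along the solution as long as $q_h(t,q')$ remains in $\bB_\rho$. So \eqref{track} holds for the original system as well. \qed

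\end{document}
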